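\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Tn{T^n}
\DeclareMathOperator{\Todd}{Todd}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Todd genera and attracting fixed points]{Todd genera and attracting fixed points of complex torus manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Torus manifold, Todd genus, attracting fixed point}
\subjclass[2020]{Primary 57R91, Secondary 32M05, 14M25}

\begin{abstract}
We give a short proof of the theorem of Ishida and Masuda that a complex torus manifold with vanishing odd degree cohomology has Todd genus one. The Todd genus counts the attracting fixed points of a suitable automorphism, and all of these points are limits of a single sequence. No assumption on cohomology is needed. As an application, we recover the theorem of Ishida and Karshon that complex torus manifolds are toric.
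\end{abstract}
\maketitle

\section{Introduction}

A \emph{complex torus manifold} is a compact connected complex manifold of complex dimension $n\ge 1$ on which the torus $\Tn=(S^1)^n$ acts effectively, by biholomorphisms and with a fixed point. The basic examples are the compact smooth toric varieties, or \emph{toric manifolds}, whose Todd genus is one. In the almost complex category, by contrast, every positive integer occurs as the Todd genus, already for $n=2$ (\cite[Theorem 5.1]{Mas99}).

H.~Ishida and M.~Masuda (\cite[Theorem 1.1]{Is-Ma12}) proved the following theorem for manifolds with vanishing odd degree cohomology. Our purpose is to give a short proof, which makes no use of that hypothesis.

\begin{theo}\label{theo:main}
Every complex torus manifold has Todd genus one.
\end{theo}

\begin{rema}
Let $\Tn$ act effectively by biholomorphisms on a compact connected complex $n$-manifold $X$ with $H^{odd}(X)=0$. The fixed point set has Euler characteristic $\chi(X)>0$, so it is non-empty. Thus Theorem~\ref{theo:main} also covers the formulation in the abstract of \cite{Is-Ma12}, where no fixed point is assumed.
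\end{rema}

The work \cite{Is-Ma12} was prompted by a question on \emph{quasitoric manifolds} (\cite{Da-Ja91}), the closed $2n$-manifolds with a locally standard $\Tn$-action having a simple polytope as quotient. V.~M.~Buchstaber and T.~E.~Panov asked for a nontoric one with an invariant complex structure (\cite[Problem 5.23]{Bu-Pa02}). Up to equivariant homeomorphism there is none (\cite[Theorem 1.4]{Is-Ma12}). We deduce this from Theorem~\ref{theo:main} in the stronger form due to H.~Ishida and Y.~Karshon.

\begin{theo}[\cite{Is-Ka12}]\label{theo:toric}
Every complex torus manifold, and in particular every quasitoric manifold with an invariant complex structure, is equivariantly biholomorphic to a toric manifold.
\end{theo}

Section~\ref{sec:todd} recalls, with proof, Kosniowski's expression for the Todd genus as a number of fixed points. In Section~\ref{sec:attract} we show that this number is one, which proves Theorem~\ref{theo:main}. Section~\ref{sec:toric} contains the application to Theorem~\ref{theo:toric} and is not needed for the main theorem.

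We close by comparing the argument with earlier ones. The proof in \cite{Is-Ma12} treats surfaces by theorems of Orlik--Raymond, Kodaira and Donaldson. It reaches higher dimensions through the Masuda--Panov description of the orbit space, blow-ups, and an induction on multi-fans. None of this is used here.

The closest work is \cite{Is-Ka12}, whose result implies Theorem~\ref{theo:main}. There one builds equivariant charts $\C^n$ at the fixed points, constructs a fan from the characteristic submanifolds, identifies the union of the charts with a toric variety, and proves that the fan is complete. We take two ideas from \cite[Section 4]{Is-Ka12}: a wedge product of vector fields detects a dense orbit, and uniqueness of limits keeps cones from overlapping. Our observation is that both ideas need only the differential of the action at the fixed points, and that with Kosniowski's formula they already prove Theorem~\ref{theo:main}. Equivariant charts, characteristic submanifolds, the fan and the theory of toric varieties can all be left out. The uniqueness of an attracting fixed point is classical for algebraic actions (\cite{Bia73}). Its counterpart for Hamiltonian circle actions was used in the same way to compute the Todd genus in \cite{Fel01}.

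\section{Circle subgroups and Todd genera}\label{sec:todd}

From now on, $X$ is a complex torus manifold of complex dimension $n$ and $F$ is its fixed point set. We identify $\Lie\Tn$ with $\R^n$ and regard $\Tn$ as a subgroup of $G:=(\C^*)^n$. For $\alpha,v\in\Z^n$, $h\in G$ and $t\in\C^*$, we write
\[
h^\alpha:=h_1^{\alpha_1}\cdots h_n^{\alpha_n},\qquad \lambda_v(t):=(t^{v_1},\dots,t^{v_n}).
\]

An effective smooth torus action on a closed connected manifold has finitely many isotropy subgroups. Near a fixed point it is smoothly equivalent to the tangential representation, which is faithful (see \cite{Bre72}). Hence the weights $\alpha_{p,1},\dots,\alpha_{p,n}$ of $T_pX$ form a basis of $\Z^n$ for each $p\in F$, and $F$ is finite. We set
\[
C_p:=\{v\in\R^n\mid \langle\alpha_{p,i},v\rangle\ge 0\text{ for all }i\},
\]
a closed cone with non-empty interior.

Call $v\in\Z^n$ \emph{generic} if it lies neither in a hyperplane $\alpha_{p,i}^\perp$ nor in the Lie algebra of an isotropy subgroup other than $\Tn$. In that case the fixed point set of the circle $\lambda_v(S^1)$ is $F$. Since only finitely many proper subspaces are excluded, every non-empty open cone contains a generic vector.

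We quote the Riemann--Roch theorem and the holomorphic Lefschetz formula. Neither requires a K\"ahler metric.

\begin{theo}[{\cite[Section 4]{At-Si68}, \cite[Section 4]{At-Bo68}}]\label{theo:lefschetz}
For a holomorphic self-map $f$ of a compact complex manifold $M$, put
\[
L(f):=\sum_q(-1)^q\tr\bigl(f^*\mid H^q(M,\mathcal O_M)\bigr).
\]
\begin{enumerate}
\item $L(\id)=\Todd(M)$.
\item If $\det_\C(1-df_p)\ne0$ at every fixed point $p$ of $f$, then
\[
L(f)=\sum_{f(p)=p}\frac{1}{\det_\C(1-df_p)}.
\]
\end{enumerate}
\end{theo}

\begin{lemm}[\cite{Kos70}]\label{lemm:count}
If $v$ is generic, then
\[
\Todd(X)=\#\{p\in F\mid v\in C_p\}.
\]
\end{lemm}

\begin{proof}
The function $P(t):=L(\lambda_v(t))$ is a virtual character of $S^1$, hence a Laurent polynomial, and $P(1)=\Todd(X)$. When $t\in S^1$ has infinite order, the fixed point set of $\lambda_v(t)$ is $F$, and Theorem~\ref{theo:lefschetz} gives
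\[
P(t)=\sum_{p\in F}\prod_{i=1}^n\frac{1}{1-t^{\langle\alpha_{p,i},v\rangle}}.
\]
This holds for infinitely many $t$, so it is an identity of rational functions. The right hand side has finite limits at $0$ and $\infty$, so $P$ is constant. As $t\to0$, the summand at $p$ tends to $1$ if all its exponents are positive, and to $0$ otherwise.
\end{proof}

\begin{rema}
Lemma~\ref{lemm:count} remains true for invariant almost complex structures (\cite{Mas99}), where the Todd genus can be arbitrarily large. The essential use of integrability comes in the next section.
\end{rema}

\section{Dense orbits and attracting fixed points}\label{sec:attract}

The coordinate circles of $\Tn$ generate $n$ commuting holomorphic vector fields on $X$. As $X$ is compact, their flows exist for all complex times and define a holomorphic action of $\C^n$. It descends to a holomorphic action of $\C^n/\Z^n\cong G$ extending that of $\Tn$.

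A holomorphic map on $G$ is determined by its restriction to $\Tn$. Therefore $G$ fixes each $p\in F$ and acts on $T_pX$ with the weights $\alpha_{p,i}$. In any holomorphic coordinates $z$ centered at $p$ whose axes are tangent to the respective weight spaces, we thus have
\begin{equation}\label{eq:first}
h\cdot z=(h^{\alpha_{p,1}}z_1,\dots,h^{\alpha_{p,n}}z_n)+O(|z|^2)\quad\text{for $h\in G$}.
\end{equation}

\begin{lemm}[cf.\ {\cite[Section 4]{Is-Ka12}}]\label{lemm:dense}
The group $G$ has an open dense orbit $\Omega$ in $X$.
\end{lemm}

\begin{proof}
Consider the holomorphic vector fields $\xi_j(x):=\frac{\partial}{\partial h_j}(h\cdot x)\big|_{h=1}$ and the $G$-invariant section $\sigma:=\xi_1\wedge\dots\wedge\xi_n$ of $\bigwedge^nTX$. Take $p\in F$ and let $A$ be the invertible matrix with rows $\alpha_{p,i}$. By \eqref{eq:first}, the $i$-th component of $\xi_j$ is $A_{ij}z_i+O(|z|^2)$, so
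\[
\sigma=\bigl((\det A)\,z_1\cdots z_n+O(|z|^{n+1})\bigr)\,
\frac{\partial}{\partial z_1}\wedge\dots\wedge\frac{\partial}{\partial z_n}\not\equiv0.
\]
Hence $\Omega:=\{\sigma\ne0\}$ is the complement of a proper analytic subset of a connected complex manifold, and so it is open, dense and connected (see \cite[Chapter I]{Gu-Ro65}). By the inverse function theorem, every $G$-orbit in $\Omega$ is open. Being connected, $\Omega$ is a single orbit.
\end{proof}

We fix a point $x_0\in\Omega$ for the rest of the paper.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Since $F\ne\emptyset$, there is a generic $v$ lying in at least one of the cones $C_p$. By Lemma~\ref{lemm:count}, it suffices to show that $v$ lies in only one of them. Put $g:=\lambda_v(1/2)\in G$.

Let $p$ be any point of $F$ with $v\in C_p$. The integers $\langle\alpha_{p,i},v\rangle$ are positive, so $0<g^{\alpha_{p,i}}\le 1/2$ for all $i$. By \eqref{eq:first}, we have $|g\cdot z|\le\frac34|z|$ on a small coordinate ball $B$ centered at $p$. Thus $g^ky\to p$ as $k\to\infty$ for every $y\in B$. By Lemma~\ref{lemm:dense}, there is $h\in G$ with $hx_0\in B$. Since $G$ is commutative and fixes $p$,
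\[
g^kx_0=h^{-1}g^k(hx_0)\longrightarrow h^{-1}p=p.
\]
The sequence $(g^kx_0)$ does not depend on $p$ and has at most one limit. Hence $p$ is unique, and $\Todd(X)=1$.
\end{proof}

\section{Proof of Theorem~\ref{theo:toric}}\label{sec:toric}

For this application we do need the equivariant charts of Ishida and Karshon, and we recall their construction. Let $V_p$ denote $\C^n$ with the linear $G$-action of weights $\alpha_{p,1},\dots,\alpha_{p,n}$.

\begin{lemm}[{\cite[Section 3]{Is-Ka12}}]\label{lemm:chart}
For each $p\in F$, there is a $G$-equivariant biholomorphism $\psi_p$ from $V_p$ onto an open subset $U_p$ of $X$ such that
\begin{equation}\label{eq:chart}
\psi_p(h^{\alpha_{p,1}},\dots,h^{\alpha_{p,n}})=hx_0\quad\text{for all $h\in G$}.
\end{equation}
\end{lemm}

\begin{proof}
View the coordinates $z$ in \eqref{eq:first} as a map from a $\Tn$-invariant neighborhood of $p$ to $V_p$. The average $x\mapsto\int_{\Tn}h^{-1}z(hx)\,dh$ is holomorphic and $\Tn$-equivariant, and has the same differential at $p$ as $z$. Its local inverse is a $\Tn$-equivariant holomorphic open embedding $\varphi\colon B\to X$ of a ball $B\subset V_p$ centered at $0$.

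Take $u\in\Z^n$ with $\langle\alpha_{p,i},u\rangle=1$ for all $i$, so that $\lambda_u(s)$ acts on $V_p$ as the scalar $s$. For $w\in V_p$, the map
\[
s\longmapsto\lambda_u(s)^{-1}\varphi(sw)
\]
is holomorphic on the connected set $\{s\in\C^*\mid sw\in B\}$ and constant on circles centered at $0$. Hence it is constant, and we define $\psi_p(w)$ to be its value. A single $s$ serves for all $w$ in a bounded set, so $\psi_p$ is an injective local biholomorphism. It is $\Tn$-equivariant, and therefore $G$-equivariant. It sends the open orbit $(\C^*)^n$ onto an open orbit, which must be $\Omega$. After composing with an element of $G$, we have $\psi_p(1,\dots,1)=x_0$, which gives \eqref{eq:chart}.
\end{proof}

We next show that the sets $U_p$ cover $X$. By Theorem~\ref{theo:main} and Lemma~\ref{lemm:count}, the open cone $\R^n\setminus\bigcup_pC_p$ contains no generic vector, so it is empty. Thus, for every $h\in G$, the vector $-(\log|h_1|,\dots,\log|h_n|)$ lies in some $C_p$, which means that $|h^{\alpha_{p,i}}|\le1$ for all $i$. By \eqref{eq:chart},
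\[
\Omega\subset\bigcup_{p\in F}\psi_p(D),
\]
where $D$ is the closed unit polydisc. The right hand side is compact and $\Omega$ is dense, so the right hand side is all of $X$.

It remains to see that this finite atlas is algebraic. For $p,q\in F$, the complement of $\psi_p^{-1}(U_q)$ in $V_p$ is closed and $G$-invariant, hence a union of coordinate subspaces. So $\psi_p^{-1}(U_q)$ is Zariski open. By \eqref{eq:chart}, the components of $\psi_q^{-1}\circ\psi_p$ are Laurent monomials on $(\C^*)^n$. If a Laurent monomial extends holomorphically to a point, then no coordinate vanishing at that point has a negative exponent. The transition maps are therefore regular.

Consequently, $X$ is a compact smooth algebraic variety, separated because it is Hausdorff (see \cite[Section 3.0]{CLS11}). The action of $G$ is algebraic, being linear in each chart, and $\Omega$ is a free Zariski open dense orbit. Thus $X$ is a toric manifold.

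Finally, a quasitoric manifold is connected, its action is effective, and the vertices of the polytope correspond to fixed points. With an invariant complex structure it is therefore a complex torus manifold. This proves Theorem~\ref{theo:toric}.\qed

\end{document}
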